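# A one-lemma proof of the characterisation of Knörr lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisele, Geline, Kessar and Linckelmann proved that, over a symmetric order with the projective scalar property, an indecomposable non-projective lattice is a Knörr lattice if and only if it is absolutely indecomposable and has the stable exponent property. Their proof goes through Tate duality. We give a one-page proof, based on the fact that the kernel of a self-adjoint map is the orthogonal of its image. The proof never inverts the Casimir element. It also gives a criterion for the stable exponent property that does not need separability, characteristic zero or absolute indecomposability. Their explicit Tate duality follows from the same lemma in a few lines.

## 1. Introduction

### Definitions

Let $\mathcal O$ be a discrete valuation ring with uniformiser $\pi$, residue field $k$ and fraction field $K$. Let $A$ be a *symmetric* $\mathcal O$-algebra. Thus $A$ has a finite $\mathcal O$-basis $X$, a linear form $s$ with $s(bc)=s(cb)$, and a dual basis $\{x^\vee\}_{x\in X}$ with $s(xy^\vee)=\delta_{xy}$. The central element
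$$z=\sum_{x\in X}xx^\vee$$
is the *Casimir element*, or relative projective element. The algebra has the *projective scalar property* if $s$ can be chosen so that $z=\lambda 1_A$ with $\lambda\in\mathcal O$.

Let $U$ be an $A$-lattice, that is, an $A$-module which is free of finite rank over $\mathcal O$. Put
$$M=\operatorname{End}_{\mathcal O}(U),\qquad E=\operatorname{End}_A(U),\qquad J=\operatorname{rad}E .$$
Let $I\subseteq E$ be the ideal of maps that factor through a relatively $\mathcal O$-projective module, so that $E/I$ is the stable endomorphism ring. We write $\operatorname{tr}$ for the ordinary trace on $M$, and identify scalars with scalar endomorphisms.

The lattice $U$ has *exponent* $\pi^a$ if $a\ge0$ is the least integer with $\pi^a\in I$. Equivalently, $\pi^a$ is the least power of $\pi$ that annihilates $E/I$. We have $a=0$ exactly when $U$ is projective.

Suppose that $E$ is local. For complete $\mathcal O$, this just says that $U$ is indecomposable [CR, (6.10)]. Consider the following condition on an $\mathcal O$-linear map $t:E\to K$:

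> **(K)** $\;t(\alpha)\mathcal O\subseteq t(1)\mathcal O$ for all $\alpha\in E$, with equality exactly when $\alpha$ is invertible.

It is unchanged when $t$ is multiplied by a non-zero constant. We use the following terms.

- $U$ is a *Knörr lattice* [Kn] if $\operatorname{tr}$ satisfies (K).
- $U$ is *absolutely indecomposable* if $E/J=k$. This is the sense in which the term is used in [EGKL].
- $U$ has the *stable exponent property* if it has exponent $\pi^a$ with $a\ge 1$ and $\operatorname{soc}(E/I)=\pi^{a-1}(E/I)$. The proof below works for either the left or the right socle.

### The theorem and its earlier proofs

**Theorem 1** ([EGKL, Theorem 1.2]). *Let $\mathcal O$ be complete of characteristic zero, and let $A$ be a symmetric $\mathcal O$-algebra with the projective scalar property. An indecomposable non-projective $A$-lattice is a Knörr lattice if and only if it is absolutely indecomposable and has the stable exponent property.*

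The statement in [EGKL] also assumes that $K\otimes_{\mathcal O}A$ is separable. We do not use that assumption.

For group algebras the theorem is due to Carlson and Jones [CJ] and, independently, to Thévenaz [T1] and Knörr (unpublished; see [EGKL]). The only proof of the general case known to me is in [EGKL, §2], and it adapts Thévenaz's method. It has five stages.

1. Invert $z$ over $K$, and show that the form $\operatorname{tr}(z^{-1}\beta\alpha)$ is non-degenerate.
2. Compute dual lattices for this form, and obtain a $K/\mathcal O$-valued Tate duality.
3. Deduce a formula for the exponent in terms of $\operatorname{tr}(z^{-1}E)$.
4. Deduce that $E/I$ has a simple socle.
5. Prove the two implications for the form $\operatorname{tr}(z^{-1}\alpha)$, and specialise to scalar $z$.

The same description of Tate duality is used in [T2, §33] for group algebras, and more recently in [L].

### What is new

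Define the averaging operator
$$T:M\to M,\qquad T(g)=\sum_{x\in X}x\,g\,x^\vee ,$$
where elements of $A$ stand for their actions on $U$. Its image is $I$. Instead of inverting $z=T(1)$, we choose a solution $f$ of $T(f)=\pi^a$ and reduce the linear form $\operatorname{tr}(f\,\cdot\,)$ modulo $\pi$.

**Theorem 2.** *Let $\mathcal O$ be any discrete valuation ring and $A$ any symmetric $\mathcal O$-algebra. Let $U$ be an $A$-lattice with $E$ local and with exponent $\pi^a$, where $a\geq1$. Choose $f\in M$ with $T(f)=\pi^a$, and put $t(\alpha)=\operatorname{tr}(f\alpha)$ for $\alpha\in E$.*

*(a) $U$ has the stable exponent property if and only if $t(J)\subseteq\pi\mathcal O$.*

*(b) The form $t$ satisfies* (K) *if and only if $U$ is absolutely indecomposable and has the stable exponent property.*

When $z$ is a non-zero scalar, $t$ is a non-zero multiple of the trace, and (b) becomes Theorem 1.

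The proof has one lemma, which takes the place of stages 1–4. It involves no extension of scalars, no dual lattices and no prior knowledge of the socle. Theorem 2 also applies when $z$ is nilpotent or zero, so that the form in stage 1 does not exist. As far as I know, it is new in this generality.

The lemma is an elementary duality statement, and I do not claim its ingredients as new. Pairings of the type $(T(g),\alpha)\mapsto\operatorname{tr}(g\alpha)$ go back to Broué and Robinson [BR] and Thévenaz [T1], and one appears in [EGKL, Proposition 2.1].

Section 2 proves Theorems 1 and 2. Section 3 recovers the other two theorems proved in [EGKL, §2], including Tate duality.

## 2. The proof

We use three standard properties of $T$. For $g,h\in M$ and $\alpha,\beta\in E$,
$$T(M)=I,\qquad T(\alpha g\beta)=\alpha T(g)\beta,\qquad \operatorname{tr}(T(g)h)=\operatorname{tr}(gT(h)). \tag{1}$$
The first is Higman's criterion (see [Br]). The appendix verifies all three from the definitions.

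**Lemma 3.** *Let $U$ be any $A$-lattice with $\pi^a\in I$ for some $a\geq 0$. For $g\in M$ and $0\ne c\in\mathcal O$,*
$$T(g)\in cI\iff \operatorname{tr}(gE)\subseteq c\,\mathcal O .$$

*Proof.* For $h\in M$ we have
$$T(h)=0\iff\operatorname{tr}(T(h)M)=0\iff\operatorname{tr}(hI)=0\iff\operatorname{tr}(hE)=0 .$$
The first step holds in any matrix ring, the second is (1), and the third holds because $\pi^aE\subseteq I\subseteq E$. Applying this to $g-ch$ gives
$$T(g)=cT(h)\iff \operatorname{tr}(g\alpha)=c\operatorname{tr}(h\alpha)\ \text{ for all }\alpha\in E .$$
It remains to note that every linear form $E\to\mathcal O$ equals $\operatorname{tr}(h\,\cdot\,)$ for some $h\in M$. Indeed, $M/E$ is torsion-free, so $E$ is an $\mathcal O$-direct summand of $M$. The form therefore extends to the matrix ring $M$, where every linear form has this shape. ∎

**Proof of Theorem 2.** For $g\in M$, define
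$$\ell_g:E\to k,\qquad \ell_g(\alpha)=\operatorname{tr}(g\alpha)\bmod\pi .$$
Whenever $T(g)=\pi\sigma$ with $\sigma\in E$, we have
$$\sigma\in I\iff\ell_g=0, \tag{2}$$
$$\sigma J\subseteq I\iff\ell_g(J)=0. \tag{3}$$
Here (2) is Lemma 3 with $c=\pi$, and (3) is (2) applied to $T(g\alpha)=\pi\sigma\alpha$ for all $\alpha\in J$. Since $T(f)=\pi\cdot\pi^{a-1}$ and $\pi^{a-1}\notin I$, (2) shows that $\ell_f\neq0$.

(a) Let $S$ be the ideal $\{\sigma\in E:\sigma J\subseteq I\}$. Then $S/I$ is the right socle of $E/I$, so the stable exponent property says that $S=\pi^{a-1}E+I$. By (3),
$$\pi^{a-1}E+I\subseteq S\iff \ell_f(J)=0 .$$
It therefore suffices to assume $\ell_f(J)=0$ and prove the reverse inclusion.

Let $\sigma\in S$. Since $\pi\in J$, we can write $\pi\sigma=T(g)$, and then $\ell_g(J)=0$ by (3). So $\ell_f\ne0$ and $\ell_g$ are linear forms on the finite-dimensional division $k$-algebra $D=E/J$. The map $\gamma\mapsto\ell_f(\gamma\,\cdot\,)$ from $D$ to its $k$-dual is injective, hence bijective. Thus $\ell_g=\ell_{f\gamma}$ for some $\gamma\in E$. (For $D=k$, the only case needed in (b), this just says that the two forms are proportional.) Applying (2) to
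$$T(g-f\gamma)=\pi(\sigma-\pi^{a-1}\gamma)$$
gives $\sigma\in\pi^{a-1}\gamma+I$, as required. For the left socle, use $\alpha g$ and $\gamma f$ in place of $g\alpha$ and $f\gamma$.

(b) Since $\ell_f\neq0$, we have $t(E)=\mathcal O$. So (K) says that $t(\alpha)$ is a unit exactly when $\alpha$ is a unit, that is, $\ker\ell_f=J$. As $E/\ker\ell_f\cong k$, this holds if and only if $E/J=k$ and $\ell_f(J)=0$. Now apply (a). ∎

**Proof of Theorem 1.** Choose $s$ with $z=\lambda1_A$. Then $\lambda s(1)=s(z)=\operatorname{rank}A\ne0$, so $\lambda\neq0$. Since $\lambda=T(1)\in I$ and $U$ is not projective, $U$ has an exponent $\pi^a$ with $a\ge1$. The ring $E$ is local, so Theorem 2 applies. For $\alpha\in E$, (1) gives
$$\pi^a\operatorname{tr}(\alpha)=\operatorname{tr}(T(f)\alpha)=\operatorname{tr}(fT(\alpha))=\lambda\,t(\alpha).$$
Hence $\operatorname{tr}$ satisfies (K) if and only if $t$ does, and Theorem 2(b) finishes the proof. ∎

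## 3. Further consequences

### The twisted criterion and Tate duality

In this subsection $\mathcal O$ is complete of characteristic zero and $KA=K\otimes_{\mathcal O}A$ is separable. The projective scalar property is not assumed.

The next two statements involve $z^{-1}$, so we recall why it exists (see also [Br, Proposition 3.6]). Left multiplication by $b\in KA$ has trace $\sum_x s(bxx^\vee)=s(bz)$. If $bz=0$, then all positive powers of $b$ have trace zero, so $b$ is nilpotent. The annihilator of $z$ is thus a nil ideal of the semisimple algebra $KA$. It is therefore zero, and $z$ is invertible.

Extend $T$ and $\operatorname{tr}$ linearly over $K$. For any lattice $U$, (1) gives
$$T(z^{-1}\alpha)=\alpha\qquad(\alpha\in E). \tag{4}$$
Fix $n\geq 0$ with $\pi^nz^{-1}\in A$. Then $\pi^n=T(\pi^nz^{-1})\in I$, so every lattice has an exponent.

**Corollary 4** ([EGKL, Theorem 1.6]). *An indecomposable non-projective $A$-lattice is absolutely indecomposable and has the stable exponent property if and only if the form $\alpha\mapsto\operatorname{tr}(z^{-1}\alpha)$ satisfies* (K).

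*Proof.* With $f$ and $t$ as in Theorem 2, (1) and (4) give
$$\pi^a\operatorname{tr}(z^{-1}\alpha)=\operatorname{tr}\bigl(T(f)z^{-1}\alpha\bigr)=\operatorname{tr}\bigl(fT(z^{-1}\alpha)\bigr)=t(\alpha).$$
Apply Theorem 2(b). ∎

**Corollary 5** (Tate duality, [EGKL, Theorem 1.3]). *For $A$-lattices $U$ and $V$, the map $(\alpha,\beta)\mapsto\operatorname{tr}_{K\otimes U}(z^{-1}\beta\alpha)$ induces a non-degenerate pairing of stable homomorphism modules*
$$\underline{\operatorname{Hom}}_A(U,V)\times\underline{\operatorname{Hom}}_A(V,U)\to K/\mathcal O .$$

*Proof.* Form $M$, $E$ and $I$ for the lattice $U\oplus V$. For $\sigma\in E$, apply Lemma 3 with $c=\pi^n$ and $g=\pi^nz^{-1}\sigma$. By (4), it reads
$$\sigma\in I\iff\operatorname{tr}(z^{-1}\sigma E)\subseteq\mathcal O .$$
Take $\sigma$ to have one block $\alpha:U\to V$ and all other blocks zero. We find that $\alpha$ is stably zero if and only if $\operatorname{tr}_{K\otimes U}(z^{-1}\beta\alpha)\in\mathcal O$ for all $\beta\in\operatorname{Hom}_A(V,U)$. The same holds with $\alpha$ and $\beta$ interchanged, because $\operatorname{tr}_{K\otimes U}(z^{-1}\beta\alpha)=\operatorname{tr}_{K\otimes V}(z^{-1}\alpha\beta)$. So the pairing is well defined and non-degenerate on both sides. ∎

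### An example where $z$ cannot be inverted

Let $\mathcal O$ be any discrete valuation ring and let $u\in\mathcal O$. Take $A=\mathcal O[y]/(y^2-\pi^2u)$, with $s$ the coefficient of $y$. Then $z=2y$ and $T(g)=gy+yg$.

Let $U=\mathcal O[w]/(w^2-u)$, with $y$ acting as $\pi w$. Then $E=\mathcal O[w]/(w^2-u)$ and $I\subseteq\pi E$. The map $f$ given by $f(1)=0$ and $f(w)=1$ satisfies $T(f)=\pi$. Hence $a=1$, and one computes $t(b+cw)=c$ for $b,c\in\mathcal O$. Both outcomes of Theorem 2(a) occur.

- If $u=0$, then $z$ is nilpotent. Here $w\in J$ and $t(w)=1$, so the stable exponent property fails.
- If $\mathcal O$ has characteristic $2$ and $u$ is not a square modulo $\pi$, then $z=0$. Here $J=\pi E$, so the stable exponent property holds, although $E/J\neq k$.

## Appendix: verification of (1)

All tensor products are over $\mathcal O$. Identify $A\otimes A$ with $\operatorname{End}_{\mathcal O}(A)$ by sending $p\otimes q$ to the map $y\mapsto s(qy)p$. Then, for $b\in A$,
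$$\sum_x x\otimes x^\vee=\sum_x x^\vee\otimes x,\qquad \sum_x bx\otimes x^\vee=\sum_x x\otimes x^\vee b. \tag{5}$$
Indeed, both sides of the first equation give the identity map, and both sides of the second give $y\mapsto by$.

By cyclicity of the trace and the first equation in (5),
$$\operatorname{tr}(T(g)h)=\operatorname{tr}\Bigl(g\sum_xx^\vee hx\Bigr)=\operatorname{tr}(gT(h)).$$

The formula for $T$ makes sense for $\mathcal O$-linear maps between any two $A$-modules. The identity $T(\alpha g\beta)=\alpha T(g)\beta$ for $A$-linear $\alpha,\beta$ is immediate.

Finally, $T(g)$ is the composite
$$U\longrightarrow A\otimes U\longrightarrow U,\qquad v\mapsto\sum_xx\otimes x^\vee v,\qquad b\otimes v\mapsto b\,g(v).$$
Both maps are $A$-linear, the first by (5), and $A\otimes U$ is a free $A$-module. So $T(M)\subseteq I$. Taking $U=A$ and $g=1$ also shows that $z$ is central.

Conversely, a relatively $\mathcal O$-projective module is a direct summand of $A\otimes W$ for some $\mathcal O$-module $W$. So every element of $I$ is a composite $\alpha\beta$ of $A$-linear maps through some $A\otimes W$. The identity of $A\otimes W$ is $T(e)$, where $e(b\otimes w)=s(b)1_A\otimes w$, because $\sum_x s(x^\vee b)x=b$. Hence $\alpha\beta=T(\alpha e\beta)\in T(M)$. ∎

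## References

[Br] M. Broué, *Higman's criterion revisited*, Michigan Math. J. 58 (2009), 125–179.

[BR] M. Broué and G. R. Robinson, *Bilinear forms on G-algebras*, J. Algebra 104 (1986), 377–396.

[CJ] J. F. Carlson and A. Jones, *An exponential property of lattices over group rings*, J. London Math. Soc. (2) 39 (1989), 467–479.

[CR] C. W. Curtis and I. Reiner, *Methods of Representation Theory*, Vol. I, Wiley, 1981.

[EGKL] F. Eisele, M. Geline, R. Kessar and M. Linckelmann, *On Tate duality and a projective scalar property for symmetric algebras*, Pacific J. Math. 293 (2018), 277–300. Numbering follows arXiv:1608.06497.

[Kn] R. Knörr, *Virtually irreducible lattices*, Proc. London Math. Soc. (3) 59 (1989), 99–132.

[L] M. Linckelmann, *Tate duality and transfer for symmetric algebras over complete discrete valuation rings*, Proc. Edinburgh Math. Soc. (2025), doi:10.1017/S0013091524000671; arXiv:2310.16666.

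[T1] J. Thévenaz, *Duality in G-algebras*, Math. Z. 200 (1988), 47–85.

[T2] J. Thévenaz, *G-Algebras and Modular Representation Theory*, Oxford University Press, 1995.
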